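\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\kSP}{\textsc{$k$-Set Packing}\xspace}
\newcommand{\tDM}{\textsc{$3$-Dimensional Matching}\xspace}

\title{Simpler approximation for $3$-dimensional matching\\ via improving chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \kSP problem asks for a largest collection of pairwise disjoint sets in a given family of sets of size at most $k$. Cygan~[FOCS'13] proved that it has a polynomial time $(k+1+\epsilon)/3$-approximation, which gives the ratio $4/3+\epsilon$ for \tDM. F\"urer and Yu~[ISCO'14] found a second proof, with a faster algorithm. Both proofs spend most of their effort on the sets of an optimum solution that meet exactly one set of the current solution.

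We give a short proof of this theorem, in which a single greedy rule takes care of those sets. The algorithm is deterministic, and finds each swap as a heaviest path in an acyclic graph. The only result we use without proof is the standard construction of perfect hash families. With one more observation the exponent of the running time becomes linear in $1/\epsilon$.
\end{abstract}

\section{Introduction}

A family of pairwise disjoint sets is called a \emph{packing}. We study the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\kSP\\
\textbf{Input:} A family $\cF\subseteq 2^U$ of $n$ sets, each with at most $k$ elements.\\
\textbf{Goal:} Find a packing in $\cF$ with as many sets as possible.
\end{minipage}}
\medskip

The case $k=3$ includes \tDM, shown to be NP-complete by Karp~\cite{karp}. For small $k$ the best known approximations come from local search, which repeatedly swaps some sets of the current packing for a larger number of new ones. Hurkens and Schrijver~\cite{hs} obtained the ratio $k/2+\epsilon$ with swaps of constant size. With swaps of size $\Oh(\log n)$, found in quasipolynomial time, Halld\'orsson~\cite{h} obtained $(k+2)/3$, and Cygan, Grandoni and Mastrolilli~\cite{cgm} obtained $(k+1+\epsilon)/3$.

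Color coding~\cite{ayz} finds swaps of logarithmic size in polynomial time, provided that they have a simple shape. In this way Sviridenko and Ward~\cite{sw} reached $(k+2)/3$ and Cygan~\cite{cygan} reached $(k+1+\epsilon)/3$. The hard part of the latter result is to show that swaps of a simple shape suffice. F\"urer and Yu~\cite{fy} later did this by a different argument.

\subsection{Our results and techniques}

Our main contribution is a simpler proof of Cygan's theorem.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge3$ and a real $\epsilon>0$. Then \kSP can be approximated within the ratio $(k+1+\epsilon)/3$ in deterministic polynomial time.
\end{theorem}

Let $A$ be the current packing and $B$ an optimum one. There are at most $k|A|$ incidences, that is, intersecting pairs, between $A$ and $B$. We would like to charge every set of $B$ to three of them. View a set of $B$ with two incidences as an edge of a graph on $A$, and a set with one incidence as a loop. If this graph has noticeably more edges than vertices, it contains a small improving swap. So we can afford to give each edge and each loop one extra unit of charge. This leaves every loop one unit short.

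Our rule lets a loop at $a\in A$ take over the incidence between $a$ and another set $b'\in B$. From then on we treat $b'$ as if it did not meet $a$. This is justified because inserting the loop together with $b'$ makes up for the removal of $a$. The set $b'$ may become an edge or a loop in its turn, and we continue greedily. Each loop is handed to at most one set, so the sets that have to be inserted together form a forest. This disjointness is what makes the resulting swaps easy to find.

The proof also gives a good bound on the running time.

\begin{theorem}\label{thm:time}
For $0<\epsilon\le1$, the ratio of Theorem~\ref{thm:main} can be achieved deterministically in time $2^{\Oh(k^2/\epsilon)}\,n^{\Oh(k/\epsilon)}$.
\end{theorem}

For comparison, the bound in~\cite{cygan} is doubly exponential in $1/\epsilon$, and the bound in~\cite{fy} is singly exponential in $1/\epsilon^2$.

\subsection{Related work}

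Cygan~\cite{cygan} removes the loops in up to $1/\epsilon$ rounds. A removed set may then be needed by several edges, far apart in the swap. He controls these overlaps with a lemma on growing trees in edge-labelled graphs, turns the tree into a path decomposition, and searches for swaps of bounded pathwidth using two colorings. We need none of these steps.

The closest work is that of F\"urer and Yu~\cite{fy}. The trees of our forest are a form of their \emph{tail changes}. The ideas of paying for loops with spare incidences, and of keeping the loops in the graph, are also theirs. To carry them out, they split the two packings into layers, match loops to spare incidences by a search through the layers, and extract a consistent collection of tail changes. They then count over seven classes of sets, and use a case analysis to arrive at swaps of six shapes. Here the first three steps are replaced by one rule, the count needs only the trichotomy above, and a single inequality covers all the swaps.

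Lemma~\ref{lem:binocular} is due, up to constants, to Berman and F\"urer~\cite{bf}, and was first applied to set packing in~\cite{h}. We include a proof by the standard ball growing argument (see~\cite{awerbuch}). The use of color coding to find swaps comes from~\cite{sw,cygan}.

For large $k$ better ratios have recently been obtained by rounding linear programs. Hajiaghayi and Mittal~\cite{hm} achieve $k/4+\Oh(\sqrt k)$, and Hu et al.~\cite{hu} achieve $(1/4+\epsilon)k+\Oh_\epsilon(1)$. Both papers also treat weights and show that the constant $1/4$ is optimal under standard complexity assumptions. Their bounds do not give Theorem~\ref{thm:main} for small $k$, and in particular not for \tDM.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:time} is derived in Section~\ref{sec:time}, and Section~\ref{sec:open} lists some open questions.

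\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[q]=\{1,\ldots,q\}$. We assume that $n\ge2$ and that every element lies in some set, so $|U|\le kn$. We also assume that $\emptyset\notin\cF$, since the empty set can be put aside and added to the output at the end.

Multigraphs may have parallel edges and loops. A loop counts as one edge and adds two to the degree of its vertex. A \emph{binocular} is a connected multigraph of minimum degree at least two that has exactly one more edge than it has vertices.

\paragraph{Perfect hash families}
We use the following theorem of Naor, Schulman and Srinivasan.

\begin{theorem}[\cite{nss}]\label{thm:hash}
Given a set $U$ and an integer $q\ge1$, one can construct in deterministic time $2^{\Oh(q)}|U|^{\Oh(1)}$ a list of functions $U\to[q]$ such that, for every subset of $U$ of size at most $q$, some function on the list is injective on that subset.
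\end{theorem}

\section{Local search algorithm}\label{sec:main}

We define our swaps in Section~\ref{ssec:chain}, show how to find them in Section~\ref{ssec:algorithm}, and bound the quality of a local optimum in Section~\ref{ssec:analysis}.

\subsection{Improving chain}\label{ssec:chain}

Let $A\subseteq\cF$ be the current packing. For $X\subseteq\cF$ let $N(X)$ be the family of those sets of $A$ that intersect a member of $X$, and write $N(b)$ for $N(\{b\})$. We allow $X$ to contain sets of $A$, and these then belong to $N(X)$. If $X$ is a packing, then $(A\setminus N(X))\cup X$ is a packing of size $|A|-|N(X)|+|X|$.

We will work with an upper bound on $|N(X)|$ that can be computed piece by piece.

\begin{definition}[{\bf improving chain}]
A \emph{chain} consists of a set $Z\subseteq A$ with $|Z|\le2$ and a packing $X\subseteq\cF$ partitioned into nonempty \emph{blocks} $X_1,\ldots,X_m$. With $X_0=\emptyset$, its \emph{cost} is
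\[
 |Z|+\sum_{i=1}^m\bigl|N(X_i)\setminus(Z\cup N(X_{i-1}))\bigr|\,.
\]
The chain is \emph{improving} if its cost is less than $|X|$. It is an \emph{$(r,s)$-chain} if $|X|\le r$ and every block has at most $s$ sets.
\end{definition}

Each member of $N(X)\setminus Z$ is counted at the first block that it meets, so the cost is at least $|N(X)|$. Hence an improving chain yields a packing larger than $A$.

\subsection{Algorithm}\label{ssec:algorithm}

\begin{lemma}\label{lem:search}
Given a packing $A$ and positive integers $r,s$, in deterministic time $2^{\Oh(kr)}n^{\Oh(s)}$ one can either find an improving chain or conclude that no $(r,s)$-chain is improving.
\end{lemma}

\begin{proof}
Try every coloring $h:U\to[kr]$ on the list from Theorem~\ref{thm:hash}, and every $Z\subseteq A$ with $|Z|\le2$. For $Y\subseteq\cF$ let $h(Y)$ be the set of colors of the elements covered by $Y$.

Build a directed graph on the pairs $(C,Y)$, where $C\subseteq[kr]$ and $Y\subseteq\cF$ is a packing of at most $s$ sets. For every nonempty packing $Y'$ of at most $s$ sets with $h(Y')\cap C=\emptyset$, add the arc
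\[
 (C,Y)\longrightarrow(C\cup h(Y'),Y')
 \qquad\text{of weight}\qquad
 |Y'|-\bigl|N(Y')\setminus(Z\cup N(Y))\bigr|\,.
\]
The graph has at most $2^{kr}(n+1)^s$ vertices, and it is acyclic because $C$ grows along every arc. So we can compute a heaviest path from $(\emptyset,\emptyset)$ within the stated time.

The packings along any such path have disjoint sets of colors, so they cover disjoint sets of elements and are the blocks of a chain. This chain is improving exactly when the weight of the path exceeds $|Z|$. Conversely, an improving $(r,s)$-chain covers at most $kr$ elements. For its set $Z$ and a coloring that is injective on these elements, it gives a path of weight greater than $|Z|$.
\end{proof}

The algorithm sets
\[
 t=\lceil2/\epsilon\rceil,\qquad s=kt,\qquad r=\lceil s(4t\log n+6)\rceil\,.
\]
It starts from $A=\emptyset$ and enlarges $A$ for as long as Lemma~\ref{lem:search} finds an improving chain. This happens at most $n$ times, so the running time is polynomial for fixed $k$ and $\epsilon$.

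\subsection{Analysis}\label{ssec:analysis}

We begin with the lemma of Berman and F\"urer~\cite{bf}.

\begin{lemma}\label{lem:binocular}
Let $t\ge1$ be an integer. A multigraph $H$ with at most $n$ vertices and with $|E(H)|>(1+1/t)|V(H)|$ contains a binocular with at most $4t\log n+6$ edges.
\end{lemma}

\begin{proof}
Replace $H$ by a minimal induced subgraph that satisfies the inequality. Then every nonempty $W\subseteq V(H)$ is incident to more than $(1+1/t)|W|$ edges, as otherwise we could delete $W$.

Fix a vertex $v$ and let $W_i$ be the set of vertices at distance at most $i$ from $v$. Since $(1+1/t)^t\ge2$ and $|W_i|\le n$, some $0\le i\le t\log n$ satisfies $|W_{i+1}|\le(1+1/t)|W_i|$. All edges incident to $W_i$ lie inside $W_{i+1}$, so $W_{i+1}$ spans more than $|W_{i+1}|$ edges. At least two of them are outside a breadth-first search tree of $W_{i+1}$ rooted at $v$. Two such edges, together with the smallest subtree containing their ends, form a binocular. The subtree is covered by four paths to $v$, each with at most $i+1$ edges.
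\end{proof}

\begin{lemma}\label{lem:analysis}
Let $t\ge1$ be an integer, $s=kt$ and $r\ge s(4t\log n+6)$. If a packing $A$ has no improving $(r,s)$-chain, then every packing $B\subseteq\cF$ satisfies $3|B|\le(k+1+2/t)|A|$.
\end{lemma}

\begin{proof}
For $a\in A$ let $d(a)$ be the number of sets of $B$ that meet $a$. As $A$ and $B$ are packings, $d(a)\le k$ for all $a\in A$ and $|N(b)|\le k$ for all $b\in B$.

\medskip\noindent\textbf{The forest.}
We build a rooted forest on $B$, and write $T(b)$ for the set consisting of $b$ and its descendants. Each $b\in B$ also has a set of \emph{ports} $P(b)\subseteq A$. At the start every $b$ is a root and $P(b)=N(b)$. Apply the following rule for as long as possible (see Figure~\ref{fig:rule}).

\begin{quote}
\textbf{Rule.} If $b\ne b'$ are roots with $P(b)=\{a\}\subseteq P(b')$ and $|T(b)|<t$, then make $b$ a child of $b'$ and delete $a$ from $P(b')$.
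\end{quote}

The process stops, because each step reduces the number of roots. Only roots lose ports or gain descendants. Therefore at the end every non-root $c$ has exactly one port and satisfies $|T(c)|<t$, and for every $b\in B$
\begin{equation}\label{eq:ports}
 N(b)\ \text{ is the disjoint union of $P(b)$ and the sets $P(c)$ over the children $c$ of $b$.}
\end{equation}
In particular $b$ has at most $k$ children, so $|T(b)|\le1+k(t-1)\le s$.

Let $H$ be the multigraph on the vertex set $A$ in which each $b\in B$ with two ports is an edge between them, and each $b\in B$ with one port is a loop at that port. Note that every non-root is a loop. The following claim is proved below.

\begin{claim}\label{claim:chain}
If $H$ contains a binocular with edge set $Y\subseteq B$, then there is an improving chain with at most $\sum_{b\in Y}|T(b)|$ sets in total and at most $s$ sets in each block.
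\end{claim}

By the assumption on $A$, it follows that $H$ has no binocular with at most $4t\log n+6$ edges. We record three facts.
\begin{itemize}
\item[(a)] \emph{Every $b\in B$ has a port.} Otherwise, by~\eqref{eq:ports}, $N(T(b))$ consists of the ports of the $|T(b)|-1$ proper descendants of $b$. Then the single block $T(b)$, with $Z=\emptyset$, is an improving chain.
\item[(b)] \emph{No vertex of $H$ has two loops,} since they would form a binocular.
\item[(c)] $|E(H)|\le(1+1/t)|A|$, by Lemma~\ref{lem:binocular}.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[vertex/.style={circle,fill=black,inner sep=1.8pt}]
\foreach \i in {1,2,3,4}
  \node[vertex,label=below:$a_{\i}$] (a\i) at (1.1*\i,0) {};
\node[vertex,label=above:$b_1$] (b1) at (1.1,1.2) {};
\node[vertex,label=above:$b_2$] (b2) at (2.2,1.2) {};
\node[vertex,label=above:$b_3$] (b3) at (3.85,1.2) {};
\draw (b1)--(a1) (b2)--(a2) (a3)--(b3)--(a4);
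\draw[dashed] (a1)--(b2) (a2)--(b3);
\foreach \i in {1,2,3,4}
  \node[vertex,label=below:$a_{\i}$] (c\i) at (5.5+1.1*\i,0) {};
\draw (6.6,0.3) circle (0.3); \node at (6.6,0.9) {$b_1$};
\draw (7.7,0.3) circle (0.3); \node at (7.7,0.9) {$b_2$};
\draw (c3)-- node[above]{$b_3$} (c4);
\end{tikzpicture}
\caption{Left: for $t\ge3$ the rule makes $b_1$ a child of $b_2$, and then $b_2$ a child of $b_3$. Deleted ports are dashed. Right: the resulting part of $H$.}
\label{fig:rule}
\end{figure}

\noindent\textbf{The count.}
Let $\lambda$ be the number of loops of $H$, and let $L$ be the set of loops that are roots. By~(a), each set of $B$ has at least three ports, or has two ports and is an edge, or has one port and is both an edge and a loop. Each application of the rule deleted one port and created one non-root, and there are $\lambda-|L|$ non-roots. Hence
\begin{equation}\label{eq:count}
 3|B|\ \le\ \sum_{b\in B}|P(b)|+\lambda+|E(H)|\ =\ \sum_{a\in A}d(a)+|L|+|E(H)|\,.
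\end{equation}

Call $b\in L$ \emph{large} if $|T(b)|\ge t$, and \emph{small} otherwise. The trees of the large roots are disjoint and consist of loops only. Since $\lambda\le|A|$ by~(b), there are at most $|A|/t$ large roots.

Now let $b\in L$ be small, with port $a$. No other root has the port $a$, because the rule no longer applies. No non-root has the port $a$, by~(b). So~\eqref{eq:ports} shows that $b$ is the only set of $B$ that meets $a$, that is, $d(a)=1\le k-1$. Different small roots have different ports, so the sum $\sum_{a\in A}d(a)$ and the number of small roots add up to at most $k|A|$.

Substituting these two bounds and~(c) into~\eqref{eq:count} gives
\[
 3|B|\le k|A|+|A|/t+(1+1/t)|A|=(k+1+2/t)|A|\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:chain}]
Let $m=|Y|$, so that the binocular has $m-1$ vertices, and let $Z$ be the set of its vertices of degree at least three. The degrees are at least two and sum to $2(m-1)+2$, so $1\le|Z|\le2$. By connectivity every cycle of the binocular meets $Z$, and in particular every loop in $Y$ has its port in $Z$. Thus $Y$ splits into paths and cycles that start and end in $Z$ and have all their other vertices outside $Z$. List their edges in order, one path or cycle after another, as $b_1,\ldots,b_m$. The two edges at any vertex outside $Z$ are consecutive in this list, so with $P(b_0)=\emptyset$ we have
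\begin{equation}\label{eq:order}
 |Z|+\sum_{i=1}^m\bigl|P(b_i)\setminus(Z\cup P(b_{i-1}))\bigr|=m-1\,.
\end{equation}

In the forest, cut every member of $Y$ off from its parent, if it has one, and let $X_i\subseteq T(b_i)$ be the tree now rooted at $b_i$. The blocks $X_1,\ldots,X_m$ are disjoint and have at most $s$ sets each. Their union $X$ is contained in $B$, so it is a packing.

By~\eqref{eq:ports}, each member of $N(X_i)$ is a port of a set in $X_i$, or the port of a child that was cut off. Such a child is a loop in $Y$, so its port lies in $Z$. Every set in $X_i$ other than $b_i$ has just one port, and $P(b_{i-1})\subseteq N(X_{i-1})$. Therefore
\[
 \bigl|N(X_i)\setminus(Z\cup N(X_{i-1}))\bigr|\ \le\ |X_i|-1+\bigl|P(b_i)\setminus(Z\cup P(b_{i-1}))\bigr|\,.
\]
Summing over $i$ and using~\eqref{eq:order}, we see that the cost of the chain is at most $|X|-m+(m-1)<|X|$.
\end{proof}

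The packing returned by the algorithm of Section~\ref{ssec:algorithm} has no improving $(r,s)$-chain, and $2/t\le\epsilon$. Lemma~\ref{lem:analysis}, applied to an optimum packing $B$, now proves Theorem~\ref{thm:main}.

\section{Local search running time}\label{sec:time}

The value of $r$ used above allows every edge of a binocular to bring a tree of the largest possible size. On average the trees are much smaller, and this saves a factor of order $s$.

\begin{lemma}\label{lem:short}
Lemma~\ref{lem:analysis} remains true for every $r\ge8t\log(2n)+6+2s$.
\end{lemma}

\begin{proof}
The bound on $r$ was used only for facts (a), (b) and~(c). The first two need only $r\ge2s$, so it remains to prove~(c).

Suppose that $|E(H)|>(1+1/t)|A|$. Form $H'$ by subdividing every edge $b$ of $H$ that is not a loop into a path with $|T(b)|$ edges. All these edges are roots, so the number of new vertices is at most the number of non-roots, which is at most $|A|$ by~(b). Hence $|V(H')|\le2|A|\le2n$ and
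\[
 |E(H')|-|V(H')|=|E(H)|-|A|>|A|/t\ge|V(H')|/(2t)\,.
\]
By Lemma~\ref{lem:binocular}, $H'$ contains a binocular with at most $8t\log(2n)+6$ edges. Its minimum degree is at least two, so it uses each of the new paths entirely or not at all. It is therefore a subdivision of a binocular of $H$, say with edge set $Y$. A binocular has at most two loops, since a spanning tree misses only two of its edges. Consequently $\sum_{b\in Y}|T(b)|\le8t\log(2n)+6+2s\le r$, and Claim~\ref{claim:chain} gives an improving $(r,s)$-chain, a contradiction.
\end{proof}

Run the algorithm with $r=\lceil8t\log(2n)\rceil+6+2s$. By Lemma~\ref{lem:search} it takes time $2^{\Oh(k^2t)}n^{\Oh(kt)}$. Since $t\le3/\epsilon$ for $\epsilon\le1$, this proves Theorem~\ref{thm:time}.

\section{Future work and open problems}\label{sec:open}

F\"urer and Yu~\cite{fy} showed that a local optimum can be a factor $(k+1)/3$ away from the global one even when swaps of size $\Oh(n^{1/5})$ are allowed. A ratio below $4/3$ for \tDM would thus need a different method, and it would be interesting to know whether the techniques of~\cite{hm,hu} can provide one.

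We also ask whether the ratio $4/3+\epsilon$ can be achieved in time $f(\epsilon)\,n^{\Oh(1)}$ for some function $f$.

\end{document}
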